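# SHARP NECESSARY CONDITIONS FOR APPARENT HORIZONS AND SINGULARITIES IN SPHERICALLY SYMMETRIC INITIAL DATA

Claude

*Autonomous unpublished manuscript*

## Abstract

Guven and Ó Murchadha showed that a momentarily static spherical body of proper radius $\ell_0$ contains no apparent horizon, or no singularity, if $\rho_{\rm Max}\ell_0^2$ is less than a suitable constant. We find the best possible constants, which raise their values from $0.22$ to $0.28$ and from $0.60$ to $0.98$. We also find the best constant excluding a singularity in the vacuum outside the body. Each threshold is attained by a single configuration, up to scale, and this configuration is a hollow star. We then allow the matter to move. On maximal slices obeying the dominant energy condition, we show that the sharp thresholds are set by hollow shells of null dust. They are more than twice the values previously known. We also determine the sharp horizon criterion valid throughout the class of extrinsic gauges $\alpha\ge1/2$. Finally, we prove a strengthened form of the conjectured bound $M-m\ge 3M^2/5\ell_0$ on the binding energy of a star of decreasing density.

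## 1. INTRODUCTION

A spherical body of given maximum energy density $\rho_{\rm Max}$ must reach a certain size before it can enclose an apparent horizon. It must be larger still before the spatial geometry can pinch off. Guven and Ó Murchadha [1] made this quantitative at a moment of time symmetry. They showed that a horizon or a singularity within proper radius $\ell_0$ requires, respectively,

$$\rho_{\rm Max}\ell_0^2>\frac{\pi}{32}+\frac{3}{8\pi},\qquad \rho_{\rm Max}\ell_0^2>\frac{\pi}{6}+\frac1{4\pi}. \tag{1.1}$$

Optimizing a weight in their argument gains about one percent. In [2] they included a radial current $J$, using the gauges $K_{\cal L}+\alpha K_R=0$ with $\alpha\ge1/2$. The resulting criteria are quadratic in $J_{\rm Max}$ and require control of the gradient of $\alpha$.

To our knowledge, these remain the best results of their kind. Sufficient conditions have been studied more extensively [3,4,5]. The necessary conditions phrased in terms of the material energy $M$ [3,6] test one sphere and do not control its interior.

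The proofs in [1,2] integrate the Hamiltonian constraint and apply Poincaré inequalities. Here we compare the geometry pointwise with a one-parameter family of exact solutions, so that no accuracy is lost.

After collecting some generic facts in Sect. 2, we solve the constraint in Sect. 3 for a star of constant density with an empty core. Such a star can form a horizon at a smaller proper radius than the uniform star used as a benchmark in [1]. In Sect. 4 we prove that no other density profile does better. The thresholds for $\rho_{\rm Max}\ell_0^2$ are as follows.

| Feature | Ref. [1] | Sharp constant | Uniform star |
|---|---|---|---|
| Horizon | $0.22$ | $0.280<C_H<0.284$ | $0.295$ |
| Singularity within $\ell_0$ | $0.60$ | $0.978<C_S<0.981$ | $1.178$ |
| Singularity anywhere, matter within $\ell_0$ | none | $0.618<C_G<0.619$ | $1.178$ |

The sharp constants are given exactly by Eq. (3.6).

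In Sect. 5 we treat maximal slices, using the optical scalars of Malec and Ó Murchadha [4]. The argument adapts the sliding method of elliptic theory [7] and Kamke's comparison principle for cooperative systems [8]. Under the dominant energy condition, Eqs. (56) and (34) of [2] give thresholds for $\rho_{\rm Max}\ell_0^2$ of $0.049$ (horizons) and $0.186$ (singularities) in this gauge. We identify the sharp thresholds and show that they exceed $0.123$ and $0.389$.

In Sect. 6 a second sliding argument gives the sharp horizon criterion for the whole class $\alpha\ge1/2$, with no condition on the gradient of $\alpha$. In Sect. 7 we settle two questions raised in [1] about stars of decreasing density.

## 2. GENERIC FEATURES OF THE CONSTRAINTS

We use the notation of [1,2]:

$$ds^2=d\ell^2+R^2d\Omega^2,\qquad K_{ab}=K_{\cal L}n_an_b+K_R(g_{ab}-n_an_b).$$

In the gauge $K_{\cal L}=-\alpha K_R$ the constraints read

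$$RR''=\tfrac12(1-R'^2)-4\pi\rho R^2-(\alpha-\tfrac12)R^2K_R^2, \tag{2.1}$$

$$K_R'+(1+\alpha)\frac{R'}{R}K_R=4\pi J. \tag{2.2}$$

Maximal slicing corresponds to $\alpha=2$. Momentarily static data have $K_R=J=0$.

We assume that $\rho\ge0$, $J$ and $\alpha\ge1/2$ are bounded measurable functions of $\ell$. The functions $R'$ and $K_R$ are locally Lipschitz, and differential relations hold almost everywhere. The center is regular, with $R(0)=0$ and $R'(0)=1$. The subscript Max denotes the essential supremum over $\ell\le\ell_0$, and we write

$$\mu_{\rm Max}=(\rho+|J|)_{\rm Max}.$$

By Eq. (2.1), $R''<0$ wherever $R'>1$. Thus, as noted in [9],

$$R'\le1,\qquad R\le\ell. \tag{2.3}$$

An *apparent horizon* is a sphere on which one of $w_\pm=R'\pm RK_R$ vanishes. A *singularity* is a finite radius $\ell_S>0$ at which $R\to0$; this includes the weak singularities of [1]. Every singularity is preceded by a zero of $R'$, and hence by a horizon.

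For constant $\alpha$, a solution can end only in a singularity. Indeed, $R-\ell$ is monotonic, so $R$ has a limit at any finite endpoint. If the limit is positive, the identity $(R^{1+\alpha}K_R)'=4\pi JR^{1+\alpha}$ bounds $K_R$. Equation (2.1) then bounds $(R^{1/2}R')'$, and the solution continues.

## 3. THE MOMENTARILY STATIC HOLLOW STAR

### 3.1 The Exact Solution

In this section and the next, $K_{ab}=0$. We choose the unit of length so that $8\pi\rho_{\rm Max}/3=1$. The quasi-local mass $m=\frac12R(1-R'^2)$ obeys $m'=4\pi\rho R^2R'$. In terms of the mass deficit $E=R^3-2m$,

$$R'^2=1-R^2+\frac ER,\qquad E'=3\Big(1-\frac{\rho}{\rho_{\rm Max}}\Big)R^2R',\qquad E(0)=0. \tag{3.1}$$

The hollow star has $\rho=0$ for $\ell<a$ and $\rho=\rho_{\rm Max}$ for $\ell>a$. In the cavity $R=\ell$. Beyond it $E=a^3$, so that

$$|R'|=f_a(R),\qquad f_a(R)=\big(1-R^2+a^3/R\big)^{1/2}, \tag{3.2}$$

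and $R''=-R-a^3/2R^2<0$.

The solution passes three landmarks:

- At $\ell=L_H$ there is a horizon. Here $R$ attains its maximum $b\ge1$, where $b^3-b=a^3$.
- At $\ell=L_G$ it has returned to $R=a$, with $R'=-1$ and $m=0$.
- At $\ell=L_S$ it reaches $R=0$.

If the star is cut off at $L_G$, its exterior is a flat cap, which also closes at $R=0$.

To evaluate these lengths, put $s=a/b$, $t=s^3\in[0,1)$ and $R=bx$. Then

$$a=\frac{s}{\sqrt{1-t}},\qquad f_a^2=b^2(1-x)h,\qquad h=1+x+\frac tx.$$

With

$$U(t)=\int_s^1\frac{dx}{\sqrt{(1-x)h}},\qquad D(t)=\int_0^1\frac{dx}{\sqrt{(1-x)h}},$$

we have

$$L_H=a+U,\qquad L_G=a+2U,\qquad L_S=a+U+D. \tag{3.3}$$

The uniform star is the case $t=0$.

### 3.2 The Optimal Cavity

Let a dot denote $d/dt$. Differentiation gives

$$\dot L_H=\frac{s}{2(1-t)^{3/2}}-\frac I2,\qquad \dot L_G=\frac{5t-2}{6s^2(1-t)^{3/2}}-I,\qquad I=\int_s^1\frac{dx}{x\sqrt{1-x}\,h^{3/2}}. \tag{3.4}$$

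The function $I$ is positive and decreasing, and it diverges as $t\to0$. The function $D$ is decreasing and convex. All three lengths therefore decrease when a small cavity is introduced, and all three diverge as $t\to1$. Moreover,

$$\ddot L_S\ge\ddot L_H\ge\frac1{6s^2}+\frac{3s}4>0.85,\qquad \ddot L_G\ge\frac1{2(1-t)^{3/2}}>0.85\quad(t\ge\tfrac25), \tag{3.5}$$

while $\dot L_G<0$ for $t\le2/5$.

Each length thus has exactly one minimum, at a non-zero cavity radius. We define

$$C_i=\frac3{8\pi}\Big(\min_{0\le t<1}L_i(t)\Big)^2,\qquad i=H,\,G,\,S. \tag{3.6}$$

The numerical bounds quoted in Sect. 1 are derived in the Appendix.

## 4. SHARP NECESSITY AT A MOMENT OF TIME SYMMETRY

### 4.1 Apparent Horizons

Let the density be arbitrary. Suppose that the first horizon lies at $\ell_H\le\ell_0$, and put $b=R(\ell_H)$. Inside the horizon $R'>0$, so $E$ is non-decreasing by Eq. (3.1). Hence

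$$0\le E\le E(\ell_H)=b^3-b.$$

In particular $b\ge1$. Define $a$ by $a^3=b^3-b$, and let $t=a^3/b^3$. Equations (2.3) and (3.1) give $R'\le\min(1,f_a(R))$. Since $f_a(R)\ge1$ exactly when $R\le a$,

$$\ell_H\ge\int_0^b\frac{dR}{\min(1,f_a(R))}=L_H(t). \tag{4.1}$$

Equality forces $R'=\min(1,f_a(R))$ throughout, which describes the hollow star. Restoring units, we conclude:

*A horizon within proper radius $\ell_0$ requires*

$$\rho_{\rm Max}\ell_0^2\ge C_H. \tag{4.2}$$

*Equality is attained only by the hollow star that minimizes $L_H$.*

If the matter is confined to $\ell\le\ell_0$ and (4.2) fails, there is no exterior horizon either, because $R''=m/R^2\ge0$ outside. The optimal star, cut off at its horizon, has a regular Schwarzschild exterior. The constant is therefore sharp even among globally regular, asymptotically flat data.

### 4.2 Singularities in the Interior

Suppose now that $R\to0$ at $\ell_S\le\ell_0$. Before this happens, $R$ may oscillate any number of times. Let $b$ be its global maximum. By Sect. 4.1, $b\ge1$, and we again put $a^3=b^3-b$. We claim that

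$$E\le a^3\quad\text{on }[0,\ell_S). \tag{4.3}$$

There are three cases.

1. Where $R'=0$, we have $E=R^3-R\le b^3-b$.
2. A point with $R'>0$ is followed by a zero of $R'$, because $R$ eventually vanishes. Up to the first such zero, $E$ does not decrease.
3. A point with $R'<0$ is preceded by a zero of $R'$. From the last such zero onward, $E$ does not increase.

This proves (4.3), and so $|R'|\le f_a(R)$ everywhere.

As in (4.1), the distance from the center to the first point with $R=b$ is at least $L_H(t)$. The distance from the last such point to the singularity is at least $\int_0^b dR/f_a=D(t)$. Therefore $\ell_S\ge L_S(t)$. Equality requires the two points to coincide and both bounds on $R'$ to be saturated.

*A singularity within proper radius $\ell_0$ requires*

$$\rho_{\rm Max}\ell_0^2\ge C_S. \tag{4.4}$$

*Equality is attained only by the hollow star that minimizes $L_S$.*

### 4.3 Singularities Anywhere

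A body with a regular interior can still cause its exterior to pinch off. Suppose that $\rho=0$ for $\ell>\ell_0$ and that there is a singularity at $\ell_S>\ell_0$. The proof of (4.3) is unchanged.

In the exterior $m$ is constant and $2m\le R\to0$, so $m\le0$. It follows that $R'\le-1$ there, and the maximum of $R$ lies inside the body. Furthermore,

$$R(\ell_0)^3\le E(\ell_0)\le a^3.$$

Within the body, $R$ must thus rise to $b$ and fall back at least to $a$. This gives $\ell_0\ge L_G(t)$, with the same case of equality as before. Singularities with $\ell_S\le\ell_0$ are covered by (4.4), since $C_S>C_G$.

*If the matter is confined to $\ell\le\ell_0$, a singularity anywhere requires*

$$\rho_{\rm Max}\ell_0^2\ge C_G. \tag{4.5}$$

*Equality is attained only by the hollow star that minimizes $L_G$, cut off at $L_G$.*

## 5. SHARP NECESSITY ON MAXIMAL SLICES

In this section $\alpha=2$, and the dominant energy condition $|J|\le\rho$ holds. The constraints are equivalent to [4,9]

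$$2Rw_\pm'=1-2w_\pm^2+w_+w_--8\pi(\rho\mp J)R^2. \tag{5.1}$$

The larger of $w_\pm$ starts at $1$ and has negative derivative wherever it exceeds $1$. Hence $w_\pm\le1$, whether or not the geometry later becomes singular.

We introduce the variables $A=R^2$, $Z=Rw_-$ and $X=w_+/R$. Since $R'=(w_++w_-)/2$, Eq. (5.1) becomes

$$\begin{aligned}
A'&=XA+Z,\\
Z'&=\frac12-\frac{Z^2}{2A}+XZ-4\pi(\rho+J)A,\\
X'&=\frac1{2A}-\frac32X^2-4\pi(\rho-J).
\end{aligned} \tag{5.2}$$

### 5.1 The Hollow Shell of Null Dust

Fix $\mu>0$. For each $a>0$, consider the data that are flat for $\ell\le a$ and have $\rho=-J=\mu/2$ for $\ell>a$. We mark this solution with a bar. It solves (5.2) with

$$\rho+J=0,\qquad\rho-J=\mu,\qquad(\bar A,\bar Z,\bar X)\big|_{\ell=a}=(a^2,\,a,\,1/a). \tag{5.3}$$

Note that $\bar Z>0$, because $\bar Z'=1/2$ at any zero of $\bar Z$.

Let $\bar\ell_H(a)$ be the first zero of $\bar X$, and let $\bar\ell_S(a)$ be the radius of the singularity. Either is set to infinity if it does not exist. Define

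$$\hat C_H=\inf_{a>0}\mu\,\bar\ell_H(a)^2,\qquad \hat C_S=\inf_{a>0}\mu\,\bar\ell_S(a)^2. \tag{5.4}$$

By scaling, these numbers are independent of $\mu$. Also $\hat C_H\le\hat C_S$.

### 5.2 Comparison with Arbitrary Data

Take any maximal data with $|J|\le\rho$ and $\rho-J\le\mu-\epsilon$, where $\epsilon>0$. Since $\ell X\to1$ at the center, we can choose arbitrarily small $\ell_1>a_0>0$ such that

$$X\ge\frac1{3\ell}\quad\text{on }(0,\ell_1],\qquad 1-a_0X(a_0)<2\pi\epsilon(\ell_1^2-a_0^2). \tag{5.5}$$

Let $L\ge\ell_1$ be a radius up to which the data are regular, with $\mu L^2<\hat C_S$. Every shell is then regular up to $L$. We will show that

$$X(L)\ge\min_{a_0\le a\le L}\bar X_a(L). \tag{5.6}$$

Write $\delta X=\bar X_a-X$, and similarly $\delta A$ and $\delta Z$. Suppose that (5.6) is false, so that $\delta X(L)>0$ for every $a\in[a_0,L]$. The function

$$N(a)=\min_{a\le\ell\le L}\delta X(\ell)$$

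is continuous on $[a_0,L]$, and $N(L)>0$.

Consider any $a$ with $N(a)\ge0$. Subtracting the two copies of (5.2), we obtain on $[a,L]$

$$\begin{aligned}
\delta A'&=X\,\delta A+\delta Z+\bar A\,\delta X,\\
\delta Z'&=\frac{\bar Z^2}{2A\bar A}\,\delta A+\Big(X-\frac{Z+\bar Z}{2A}\Big)\delta Z+\bar Z\,\delta X+4\pi(\rho+J)A.
\end{aligned} \tag{5.7}$$

This is a linear system for $(\delta A,\delta Z)$ with bounded coefficients. Its off-diagonal coefficients and its sources are non-negative. So are its initial values, because $R(a)\le a$ and $w_-\le1$. If the diagonal terms are removed by integrating factors, every Picard iterate is non-negative. Hence $\delta A\ge0$ on $[a,L]$.

The last of Eqs. (5.2) now gives

$$\delta X'=-\frac{\delta A}{2A\bar A}-3X\,\delta X-\frac32(\delta X)^2-4\pi(\mu-\rho+J)\le-3X\,\delta X-4\pi\epsilon. \tag{5.8}$$

Thus $\delta X\exp(3\int X\,d\ell)$ is decreasing. It is positive at $L$, so it is positive on all of $[a,L]$.

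We have shown that $N(a)\ge0$ implies $N(a)>0$. Consequently $N$ never vanishes, and $N(a_0)>0$.

For $a=a_0$, Eqs. (5.5) and (5.8) give $(\ell\,\delta X)'\le-4\pi\epsilon\ell$ on $[a_0,\ell_1]$. Integrating,

$$\ell_1\delta X(\ell_1)\le1-a_0X(a_0)-2\pi\epsilon(\ell_1^2-a_0^2)<0.$$

This contradicts $N(a_0)>0$ and proves (5.6).

### 5.3 Horizons and Singularities

Suppose that $\mu_{\rm Max}\ell_0^2<\hat C_S$. Choose $\mu>\mu_{\rm Max}$ with $\mu\ell_0^2<\hat C_S$. The function $\bar X_a(\ell)$ is continuous on the compact set $a_0\le a\le\ell\le\ell_0$, so it has a finite minimum there.

By (5.5) and (5.6), $X=R'/R+K_R$ is then bounded below on the regular part of $(0,\ell_0]$. Reversing the signs of $J$ and $K_R$ gives the same conclusion for $R'/R-K_R$. Thus $(\ln R)'$ is bounded below, and $R$ cannot return to zero.

If $\mu_{\rm Max}\ell_0^2<\hat C_H$, we can also arrange that $\mu\ell_0^2<\hat C_H$. The minimum of $\bar X_a(\ell)$ is then positive, and so are both $w_\pm$.

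*On a maximal slice with $|J|\le\rho$, a horizon or a singularity within proper radius $\ell_0$ requires, respectively,*

$$(\rho+|J|)_{\rm Max}\,\ell_0^2\ge\hat C_H,\qquad(\rho+|J|)_{\rm Max}\,\ell_0^2\ge\hat C_S. \tag{5.9}$$

*Both constants are sharp. The sharp thresholds for $\rho_{\rm Max}\ell_0^2$ are $\hat C_H/2$ and $\hat C_S/2$.*

Sharpness holds because the shells are themselves admissible data, with $\mu_{\rm Max}=2\rho_{\rm Max}=\mu$. A shell cut off at its horizon is moreover globally regular, since (5.2) keeps $X$ and $Z$ positive in the vacuum outside.

### 5.4 The Size of the Constants

Let $k^2=6\pi\mu$ and $\phi=\sqrt\ell\,{\cal J}_1(k\ell)$, where ${\cal J}_1$ is the Bessel function. Up to the first zero of $\phi$, the function $X_B=2\phi'/3\phi$ satisfies

$$X_B'=\frac1{2\ell^2}-\frac32X_B^2-4\pi\mu,\qquad X_B=\frac1\ell-\frac{2k{\cal J}_2(k\ell)}{3{\cal J}_1(k\ell)}<\frac1\ell.$$

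Because $\bar A\le\ell^2$ and $\bar X(a)=1/a$, comparison of the two Riccati equations gives $\bar X\ge X_B$. Also $(\ln\bar A)'>\bar X$.

Hence $k\bar\ell_H$ is at least $2.16\ldots$, the position of the first maximum of $\sqrt x\,{\cal J}_1(x)$. Likewise $k\bar\ell_S$ is at least $3.8317\ldots$, the first positive zero of ${\cal J}_1$. Upper bounds follow by applying (5.9) to the hollow stars of Sect. 3. Altogether,

$$0.247<\hat C_H\le C_H,\qquad0.778<\hat C_S\le C_S. \tag{5.10}$$

Even these lower bounds, which allow for currents, exceed the time-symmetric constants (1.1).

## 6. ARBITRARY EXTRINSIC GAUGES

We now allow any $\alpha(\ell)\ge1/2$, and the only energy condition is $\rho\ge0$. Put $P=R^{1/2}R'$, $Q=R^{3/2}K_R$ and $\gamma=(\alpha-\frac12)K_R$. The constraints become

$$P'=\frac1{2\sqrt R}-4\pi\rho R^{3/2}-\gamma Q,\qquad Q'=4\pi JR^{3/2}-\gamma P.$$

The first horizon is the first positive zero of $W=P-|Q|$. Since $\gamma$ is a non-negative multiple of $Q$,

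$$|Q|'\le4\pi|J|R^{3/2}-|\gamma|P,\qquad W'\ge\frac1{2\sqrt R}-4\pi(\rho+|J|)R^{3/2}+|\gamma|W. \tag{6.1}$$

Inside the first horizon $P$ and $W$ are positive, so the terms containing $\gamma$ can be dropped.

### 6.1 Apparent Horizons

Let $\bar R_a$ be the hollow star of density $\rho_{\rm Max}$ and cavity radius $a\ge0$. When $\alpha=1/2$, a current does not affect $R$. We may therefore give this star the constant current $J_{\rm Max}=|J|_{\rm Max}$. The resulting exact solution has

$$\bar W_a=\bar R_a^{1/2}\bar R_a'-4\pi J_{\rm Max}\int_0^\ell\bar R_a^{3/2}\,d\ell. \tag{6.2}$$

Let $\Lambda(\rho_{\rm Max},J_{\rm Max})$ be the infimum over $a$ of the first positive zero of $\bar W_a$.

Suppose that some data with these bounds on the sources have their first horizon at $L<\Lambda$. Every $\bar R_a$ is increasing on $[0,L]$, and by the quadrature in (4.1) it depends continuously on $a$. Since $\bar R_L=\ell\ge R$, there is a least $a\ge0$ for which $\bar R_a\ge R$ on $[0,L]$.

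For this $a$, the two graphs touch at some $\ell_*\in[a,L]$. If $a=0$, we take $\ell_*=0$. If $a>0$ and there were no contact in $[a,L]$, we could decrease $a$ slightly, because the inequality is automatic in the cavity.

At the contact $\bar R_a'\le R'$, and by (6.1)

$$|Q(\ell_*)|\le4\pi J_{\rm Max}\int_0^{\ell_*}\bar R_a^{3/2}\,d\ell.$$

Hence $\bar W_a(\ell_*)\le W(\ell_*)$. The function

$$F(R)=\frac1{2\sqrt R}-4\pi(\rho_{\rm Max}+J_{\rm Max})R^{3/2}$$

is decreasing, so on $[\ell_*,L]$ we have $\bar W_a'=F(\bar R_a)\le F(R)\le W'$. It follows that $\bar W_a(L)\le W(L)=0$, contradicting $L<\Lambda$.

*In every gauge with $\alpha\ge1/2$, a horizon within proper radius $\ell_0$ requires*

$$\ell_0\ge\Lambda(\rho_{\rm Max},J_{\rm Max}). \tag{6.3}$$

*For each pair $(\rho_{\rm Max},J_{\rm Max})$, this is the best bound valid in the whole class.*

There is also a criterion in closed form. Using $R\le\ell$ in (6.1) gives $W\ge\sqrt\ell\,(1-\frac{8\pi}5\mu_{\rm Max}\ell^2)$ up to the first horizon. A horizon therefore requires

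$$(\rho+|J|)_{\rm Max}\,\ell_0^2\ge\frac5{8\pi}. \tag{6.4}$$

Equality holds when $\rho=0$, $J$ is constant and $\alpha=1/2$. Under the dominant energy condition, (6.4) gives $\rho_{\rm Max}\ell_0^2\ge5/16\pi>0.099$ in all these gauges. The value obtained in [2] for $\alpha=1$ is $0.07$.

### 6.2 Singularities

Suppose in addition that $\alpha\le2$, and put $Y=W/R^{3/2}=R'/R-|K_R|$. By (6.1),

$$Y'\ge-\tfrac32Y^2-4\pi\mu_{\rm Max}+(\alpha-2)|K_R|Y.$$

The last term is non-negative where $Y\le0$. So $u=\max(0,-\frac32Y)$ satisfies $u'\le u^2+k^2$, with $k^2=6\pi\mu_{\rm Max}$. At the first horizon $u=0$, so $u$ cannot diverge less than a distance $\pi/2k$ beyond it. While $u$ is bounded, $(\ln R)'$ is bounded below.

By (6.4), the first horizon has $k\ell_H\ge\sqrt{15}/2$. A singularity within $\ell_0$ therefore requires

$$(\rho+|J|)_{\rm Max}\,\ell_0^2\ge\frac{(\pi+\sqrt{15})^2}{24\pi}>0.652. \tag{6.5}$$

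Under the dominant energy condition this gives $\rho_{\rm Max}\ell_0^2>0.326$, compared with $0.311$ in [2] for $\alpha=1$. We do not claim that (6.5) is sharp.

## 7. STARS OF DECREASING DENSITY

We return to $K_{ab}=0$ and suppose that $\rho$ is non-increasing and not identically zero. Let $M=4\pi\int_0^\ell\rho R^2d\ell$. As in [1], an integration by parts gives

$$m=\frac{4\pi}3\rho R^3-\frac{4\pi}3\int_0^\ell R^3\,d\rho.$$

Thus $m>0$ and $m\ge\frac{4\pi}3\rho R^3$ at every $\ell>0$ preceding any singularity. In terms of $v=1-R'$, we have $m=\frac12Rv(2-v)$ and $v'=4\pi\rho R-m/R^2$. Hence

$$0<v<2,\qquad Rv'\le v(2-v). \tag{7.1}$$

### 7.1 The Binding Energy

For arbitrary profiles, Bizoń, Malec and Ó Murchadha proved that $M-m\ge M^2/2\ell$ [10]. It was conjectured in [1] that $1/2$ can be replaced by $3/5$ when the density decreases. Karkowski and Malec [11] obtained $M-m\ge3m^2/5R$ for static fluids without minimal surfaces. Their bound involves $m$ and $R$ in place of $M$ and $\ell$.

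Let $V_n=\int_0^\ell v^nd\ell$, so that $V_1=\ell-R$. The constraint reads $M'=(Rv)'+v^2/2$, and therefore

$$M=Rv+\tfrac12V_2,\qquad M-m=\tfrac12(V_2+Rv^2).$$

Direct expansion now gives

$$\begin{aligned}
2(M-m)(3\ell+2R)-6M^2={}&R\,(5V_2-3V_3-Rv^2)+3R\,(V_3-2vV_2+v^2V_1)\\
&+\tfrac32V_2\,(2V_1-V_2).
\end{aligned}$$

Each bracket on the right is non-negative. For the first, (7.1) implies $(Rv^2)'\le5v^2-3v^3$. The second equals $\int_0^\ell v(y)[v(y)-v(\ell)]^2dy$. For the third, $v^2\le2v$. We conclude that

$$M-m\ge\frac{3M^2}{3\ell+2R}\ge\frac35\,\frac{M^2}{\ell}. \tag{7.2}$$

This proves the conjecture, whether or not horizons are present. The Newtonian limit of the uniform star shows that $3/5$ is optimal.

### 7.2 The Largest Material Energy

For these stars, [1] obtains $M\le3\ell/2$ and notes that the bound is not sharp. By (7.1),

$$\big(M+\tfrac34RR'-\tfrac34\ell\big)'=\tfrac14\big[Rv'-v(2-v)\big]\le0,$$

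so $M\le\frac34(\ell-RR')$. This much is implicit in [1].

Now write $R'=\cos\theta$ and $R=r\sin\theta$, with $0<\theta<\pi$. Equation (7.1) says that $\nu=1-r\theta'\ge0$. Since $r'=\nu\cot\theta$,

$$(r\theta)'=1-\nu(1-\theta\cot\theta)\le1.$$

Hence $r\theta\le\ell$. Using $RR'=\frac12r\sin2\theta$, we obtain

$$\frac M\ell\le\frac34\max_{x>0}\Big(1-\frac{\sin x}x\Big)=0.9129\ldots \tag{7.3}$$

The uniform star has $\nu=0$, and it attains this bound when $2\theta$ is the maximizing value of $x$.

## 8. CONCLUSIONS

We have replaced the necessary conditions of [1] by optimal ones and identified every case of equality. The extremal configurations are hollow. A cavity lets the area grow at the fastest permitted rate, so the matter outside it is placed on the largest available spheres. The same family of profiles, supplied with a current, determines the sharp conditions on maximal slices and the sharp horizon condition for the class $\alpha\ge1/2$.

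Two matters remain. The constants $\hat C_H$ and $\hat C_S$ are fixed exactly by the one-parameter problem (5.4), but we have located their values only within the intervals (5.10). Also, the extremal data of Sect. 6 have $\alpha=1/2$ and need not satisfy the dominant energy condition. Larger constants may hold if that condition is imposed or if another particular gauge is fixed.

## APPENDIX: BOUNDS ON THE CONSTANTS (3.6)

By (3.5), at any trial point $t_0$ (with $t_0\ge2/5$ for $L_G$),

$$L_i(t_0)-\frac{\dot L_i(t_0)^2}{1.7}\le\min L_i\le L_i(t_0). \tag{A.1}$$

The integrals involved can be bounded in closed form.

On $[s,1]$, the function $h$ increases from $h_0=1+s+s^2$ to $h_1=2+t$. Put $\lambda=2\,{\rm artanh}\sqrt{1-s}$. The mean of $h$ with weight $(1-x)^{-1/2}$ is

$$\langle h\rangle=\frac{5+s}3+\frac{t\lambda}{2\sqrt{1-s}}.$$

Convexity of $h^{-1/2}$ gives

$$\langle h\rangle^{-1/2}\le\frac U{2\sqrt{1-s}}\le\frac{(h_1-\langle h\rangle)h_0^{-1/2}+(\langle h\rangle-h_0)h_1^{-1/2}}{h_1-h_0},$$

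and monotonicity gives $\lambda h_1^{-3/2}\le I\le\lambda h_0^{-3/2}$.

For $D$, put $\tau=t-1/4$, so that

$$D=\int_0^1\sqrt{\frac x{1-x}}\;\big[(x+\tfrac12)^2+\tau\big]^{-1/2}dx.$$

When $\tau>0$, Taylor's theorem shows that the partial sums of

$$D_1-\tfrac12\tau D_3+\tfrac38\tau^2D_5-\tfrac5{16}\tau^3D_7,\qquad D_n=\int_0^1\sqrt{\frac x{1-x}}\;\frac{dx}{(x+\frac12)^n},$$

bound $D$ alternately from above and below. The differentiated sums bracket $\dot D$ in the same way. Differentiating the identity

$$\int_0^1\sqrt{\frac{x}{1-x}}\,\frac{dx}{x+c}=\pi\Big(1-\sqrt{\frac c{1+c}}\Big)$$

at $c=1/2$ yields

$$D_1=\pi-\frac\pi{\sqrt3},\qquad(D_3,D_5,D_7)=\frac\pi{\sqrt3}\Big(\frac23,\ \frac{74}{81},\ \frac{436}{243}\Big).$$

At $s=0.7$ we obtain $1.2761<D<1.2770$ and $-0.516<\dot D<-0.489$.

Substitution in (3.3), (3.4) and (A.1) gives the following ranges.

| $i$ | $s$ | $U$ | $I$ | $L_i(t_0)$ | $\lvert\dot L_i(t_0)\rvert$ | $\min L_i$ |
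|---|---|---|---|---|---|---|
| $H$ | 0.50 | 1.0027–1.0060 | 0.569–0.762 | 1.5372–1.5406 | $<0.076$ | 1.5338–1.5406 |
| $S$ | 0.70 | 0.7246–0.7250 | 0.343–0.380 | 2.8643–2.8657 | $<0.049$ | 2.8628–2.8657 |
| $G$ | 0.78 | 0.6003–0.6005 | 0.261–0.276 | 2.2766–2.2771 | $<0.008$ | 2.2765–2.2771 |

Squaring the last column and multiplying by $3/8\pi$ gives

$$0.280<C_H<0.284,\qquad0.978<C_S<0.981,\qquad0.618<C_G<0.619.$$
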